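\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Curv}{\operatorname{Curv}}

\title{Cartan geometries in algebraic dimension zero:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Dumitrescu and McKay proved that a compact complex manifold with finite
fundamental group and no nonconstant meromorphic function carries no holomorphic
Cartan geometry of algebraic type. We give a short, self-contained proof that
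quotes no local homogeneity theorem and makes no use of stability. We also show
that the hypothesis of algebraic type can be dropped.
\end{abstract}

\noindent{\bf Keywords.} Cartan geometry, algebraic dimension, Killing field,
holomorphic connection.

\noindent{\bf MSC.} 53C56, 32L05.

\tableofcontents

\section{Introduction}

Fix a connected complex Lie group $G$ and a closed complex subgroup $H$. A
holomorphic Cartan geometry with model $(G,H)$ is a curved analogue of the
homogeneous space $G/H$ (see Section~\ref{s:cartan}). Affine connections,
projective connections and conformal structures are the classical instances
\cite{Sh}.

Dumitrescu and McKay conjectured in \cite{DM} that the model is the only compact
simply connected manifold carrying such a geometry. One test case is that of
manifolds of \emph{algebraic dimension zero}, on which all meromorphic functions
are constant. Some of these do carry Cartan geometries, for instance very general
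complex tori of dimension at least two, but tori have infinite fundamental group.
It is proved in \cite{DM} that, in algebraic dimension zero, a holomorphic affine
connection or conformal structure forces the fundamental group to be infinite.
Biswas, Dumitrescu and McKay then obtained the general result
\cite[Theorem~4.1]{BDM}:

\smallskip
{\it If a compact complex manifold of algebraic dimension zero carries a
holomorphic Cartan geometry of algebraic type, then its fundamental group is
infinite.}
\smallskip

Their proof has two halves. The first constructs commuting Killing fields. It
applies Dumitrescu's local homogeneity theorem \cite{Du}, which rests on Melnick's
Frobenius theorem \cite{Me} and on Rosenlicht's quotient theorem \cite{Ro}. It
extends the local Killing fields by \cite{No,Am}, and then repeats the argument
for a generalized geometry in the sense of \cite{Pe}. The second half proves
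flatness by means of Gauduchon metrics, degrees and Harder--Narasimhan
filtrations, a method also used in \cite{BDMe}, and concludes with the developing
map. We know of no other proof in this generality.

Here we reprove this result (Theorem~\ref{main}), keeping the two halves and
simplifying each of them. In the first, we take a single equivariant map of the
largest possible rank from the Cartan bundle to a representation. Its maximality
yields at once the Killing fields and the fact that they commute. In the second,
a determinant replaces stability: the wedge product of a basis of global sections
of a bundle with connection turns out to be parallel, so it has no zeros. Apart
from textbook analysis, the only result we quote is that an orbit of an algebraic
group is smooth and open in its closure. A short supplement gives a statement that
we have not found in the literature:

\smallskip
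{\it The same conclusion holds for every holomorphic Cartan geometry, whether or
not it is of algebraic type} (Theorem~\ref{general}).
\smallskip

Several ideas below come from earlier work. The overall plan, Lemma~\ref{flat}(1)
and the contraction of the curvature with global vector fields are from
\cite{BDM}. Obtaining commutativity by treating the Killing fields as part of the
structure is due to \cite[Proposition~2]{DM}. Lemma~\ref{orbit} plays the role
that Rosenlicht's theorem has in \cite{Du}, and it adapts the usual proof of that
theorem. The curvature computation in Lemma~\ref{killing} is a version, at generic
points, of the integrability results of \cite{No,Me,Pe}. Lemma~\ref{extend} is the
continuation principle of Nomizu and Amores, and Lemma~\ref{indep} is classical.
The use of a trivial bundle surjecting onto the tangent bundle appears in
\cite{Du} for Calabi--Yau manifolds. All the lemmas are proved in full.

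\section{Cartan geometries}\label{s:cartan}

Throughout, $X$ is a connected complex manifold of dimension $n\geq 1$. Bundles,
sections, forms, vector fields and connections are holomorphic, and Lie groups are
second countable. We write $\g$ and $\h$ for the Lie algebras of $G$ and $H$.

\begin{definition}\label{def}
A \emph{Cartan geometry} on $X$ with model $(G,H)$ consists of a principal
$H$-bundle $\pi\colon P\to X$ and a $\g$-valued one-form $\omega$ on $P$ such that
\begin{enumerate}
\item[(1)] $\omega$ maps each tangent space of $P$ isomorphically onto $\g$;
\item[(2)] on each fiber $P_x$, it is the left invariant Maurer--Cartan form of $H$;
\item[(3)] $R_h^*\omega=\Ad(h)^{-1}\omega$ for $h\in H$, where $R_h(p)=ph$.
\end{enumerate}
Let $N$ be the largest subgroup of $H$ that is normal in $G$, and $\mathfrak n$
its Lie algebra. The geometry is of \emph{algebraic type} if the image of $H/N$ in
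$\GL(\g/\mathfrak n)$ is an algebraic subgroup.
\end{definition}

The form $\omega$ induces a Cartan geometry on $P/N$ with model $(G/N,H/N)$. So a
manifold with a geometry of algebraic type also has one for which
\begin{equation}\label{alg}
\Ad(H)\ \text{ is an algebraic subgroup of }\ \GL(\g).
\end{equation}
From here to the end of Section~\ref{s:main}, neither the group $G$ nor the
bracket of $\g$ will be used.

For $v\in\g$, let $\hat v$ be the vector field on $P$ with $\omega(\hat v)=v$.
These \emph{constant fields} trivialize $TP$. By (2), those with $v\in\h$ are the
infinitesimal generators of the action of $H$. By (3), this action permutes the
constant fields. Hence the formula
\[
D_{\hat v}Z=[\hat v,Z]\qquad(v\in\g)
\]
defines an $H$-invariant connection $D$ on $TP$. Expanding a vector field $Y$ in a
frame of constant fields, we get
\begin{equation}\label{bracket}
\omega\bigl(D_YZ-[Y,Z]\bigr)=Z\cdot\omega(Y),
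\end{equation}
where $Z\cdot f=df(Z)$.

Let $E=TP/H$ be the Atiyah bundle. It is the vector bundle on $X$ whose sections
are the $H$-invariant vector fields on $P$. We have $\pi^*E=TP$, and $d\pi$
induces a surjection $E\to TX$. If $Z$ is a local section of $E$, the one-form
$DZ$ is $H$-invariant. It vanishes on vertical vectors, because $[\hat v,Z]=0$ for
$v\in\h$. It therefore descends to $X$, and we obtain a connection $\nabla$ on $E$
with $\pi^*\nabla=D$. The parallel sections of $\nabla$ are the \emph{Killing
fields} of the geometry. This description of them is well known (see \cite{Ca}).

The next lemma does not require the connection to be flat.

\begin{lemma}\label{extend}
Let $F$ be a vector bundle with a connection on a simply connected complex
manifold. Every germ of a parallel section of $F$ extends to a global parallel
section. If the germ is nonzero, the extension has no zeros.
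\end{lemma}

\begin{proof}
Let $s$ be a parallel germ at any point $y$ of a coordinate ball $B$. Parallel
transport of $s(y)$ along the segments issuing from $y$ gives a holomorphic
section on $B$ that agrees with $s$ near $y$. Its covariant derivative vanishes
near $y$, hence on $B$. Thus parallel germs can be continued along every path, and
the monodromy theorem gives the extension. The last assertion follows from
uniqueness for linear differential equations.
\end{proof}

\section{Killing fields on manifolds of algebraic dimension zero}\label{s:killing}

In this section $X$ is compact and of algebraic dimension zero. We use the latter
hypothesis only through the following fact.

\begin{lemma}\label{indep}
If global sections $s_1,\dots,s_m$ of a vector bundle $F$ on $X$ are linearly
independent over $\mathbb C$, then $s_1\wedge\dots\wedge s_m$ is not identically
zero. In particular, $\dim H^0(X,F)\leq\operatorname{rank}F$.
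\end{lemma}

\begin{proof}
Otherwise, take the least $r$ with $s_1\wedge\dots\wedge s_r=0$. By Cramer's rule,
$s_r$ is a combination of $s_1,\dots,s_{r-1}$ whose coefficients are meromorphic
functions on $X$. These coefficients are constant, a contradiction.
\end{proof}

Now let $(P,\omega)$ be a Cartan geometry on $X$ satisfying \eqref{alg}. By a
\emph{tensor} we mean a holomorphic map $f\colon P\to W$, where $W$ is a finite
dimensional algebraic representation of $\Ad(H)$, such that
$f(ph)=h^{-1}\cdot f(p)$ for all $h\in H$. Condition (3) shows that the following
maps are tensors:
\begin{enumerate}
\item[(a)] the derivative $P\to\operatorname{Hom}(\g,W)$ of a tensor $f$, given by
$v\mapsto\hat v\cdot f$;
\item[(b)] the map $P\to\operatorname{Hom}(\bigwedge^2\g,\g)$ given by
$v\wedge w\mapsto\omega([\hat v,\hat w])$;
\item[(c)] the map $\omega(Z)\colon P\to\g$, for any $H$-invariant vector field
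$Z$ on $P$.
\end{enumerate}

\begin{lemma}\label{orbit}
Let $f\colon P\to W$ be a tensor. For all $x$ in a dense subset of $X$, and all
$p\in P_x$, we have $d\pi(\ker df_p)=T_xX$.
\end{lemma}

\begin{proof}
Let $Q_\ell$ be the space of polynomials of degree at most $\ell$ on $W$. The
functions $h\mapsto\varphi(h^{-1}\cdot w)$ on $H$, with $\varphi\in Q_\ell$ and
$w\in W$, are matrix coefficients of the $H$-module $Q_\ell$. They span a finite
dimensional space $M$, stable under left translations. For $\varphi\in Q_\ell$,
the map
\[
P\longrightarrow M,\qquad p\longmapsto\bigl(h\mapsto\varphi(f(ph))\bigr)
\]
is equivariant, so it is a section $s_\varphi$ of the vector bundle $P\times^HM$.
This section is linear in $\varphi$, and $s_\varphi(x)=0$ exactly when $\varphi$
vanishes on $f(P_x)$. Apply Lemma~\ref{indep} to a basis of
$\{s_\varphi:\varphi\in Q_\ell\}$. We get a proper analytic subset
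$S_\ell\subset X$ such that, for $x\notin S_\ell$, the equality $s_\varphi(x)=0$
implies $s_\varphi=0$.

By Baire's theorem the complement of $\bigcup_\ell S_\ell$ is dense. Take $x$ in
it and put $O=f(P_x)$. Every polynomial vanishing on $O$ vanishes on $f(P)$, so
$f(P)$ lies in the Zariski closure of $O$. Now $O$ is an orbit of the algebraic
group $\Ad(H)$, so it is smooth and open in its Zariski closure
\cite[I.1.8]{Bo}. Hence $f$ maps a neighborhood of $P_x$ into $O$. The restriction
$f\colon P_x\to O$ is an orbit map, so it is a submersion. Therefore
$T_pP=\ker df_p+T_pP_x$ for all $p\in P_x$.
\end{proof}

\begin{lemma}\label{killing}
If $X$ is also simply connected, then it carries $n$ commuting vector fields that
are linearly independent at some point.
\end{lemma}

\begin{proof}
Let $r$ be the largest rank attained by the differential of any tensor at any
point of $P$. Choose a tensor $f$ whose differential has rank $r$ on a nonempty
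open set $U\subset P$, and consider the subbundle $K=\ker df$ of $TU$. If $f'$ is
another tensor, then $(f,f')$ is a tensor too, so its differential has rank at
most $r$. Consequently,
\begin{equation}\label{kill}
Z\cdot f'=0\quad\text{for every tensor $f'$ and every local section $Z$ of $K$.}
\end{equation}

Let $Z$ be a local section of $K$, and let $v,w\in\g$. By \eqref{kill} and (a),
\[
[\hat v,Z]\cdot f=\hat v\cdot(Z\cdot f)-Z\cdot(\hat v\cdot f)=0,
\]
so $D$ preserves $K$. By the Jacobi identity,
\[
\Curv(D)(\hat v,\hat w)Z=[[\hat v,\hat w],Z]-D_{[\hat v,\hat w]}Z .
\]
This vanishes by \eqref{bracket}, since $Z\cdot\omega([\hat v,\hat w])=0$ by
\eqref{kill} and (b). Thus $D$ is flat on $K$.

As $\pi(U)$ is open, Lemma~\ref{orbit} gives a point $p\in U$ with
$d\pi(K_p)=T_xX$, where $x=\pi(p)$. By flatness, there are parallel sections
$Z_1,\dots,Z_n$ of $K$ near $p$ whose values at $p$ project to a basis of $T_xX$.
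Restricted to a local section of $\pi$ through $p$, they give parallel germs of
$(E,\nabla)$ at $x$. By Lemma~\ref{extend}, these germs extend to $X$, that is, to
$H$-invariant $D$-parallel vector fields on $P$. The $i$-th of these fields agrees
with $Z_i$ at $p$, hence near $p$, and we denote it by $Z_i$ again.

By (c), $\omega(Z_i)$ is now a tensor. So \eqref{bracket} and \eqref{kill} give
$[Z_i,Z_j]=D_{Z_i}Z_j=0$ near $p$. The projections of $Z_1,\dots,Z_n$ to $X$ are
independent at $x$. They commute near $x$, hence everywhere.
\end{proof}

\section{Commuting vector fields and flatness}\label{s:main}

We can now prove the theorem of Biswas, Dumitrescu and McKay.

\begin{theorem}\label{main}
Let $X$ be a compact connected complex manifold of positive dimension and of
algebraic dimension zero. If $X$ carries a holomorphic Cartan geometry of
algebraic type, then $\pi_1(X)$ is infinite.
\end{theorem}

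\begin{proof}
We may assume \eqref{alg}. Suppose that $\pi_1(X)$ is finite. The universal cover
of $X$ is compact and inherits the geometry. A meromorphic function on it is
constant, because the elementary symmetric functions of its translates under the
deck group descend to $X$. So we may assume that $X$ is simply connected. By
Lemma~\ref{killing}, the following lemma then applies to $X$.

\begin{lemma}\label{flat}
Let $X$ be compact, simply connected and of algebraic dimension zero. Suppose that
it carries commuting vector fields $\xi_1,\dots,\xi_n$ that are linearly
independent at some point. Then:
\begin{enumerate}
\item[(1)] every holomorphic one-form on $X$ is zero;
\item[(2)] every holomorphic connection on a vector bundle over $X$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{flat}]
Fix a chart $(z_1,\dots,z_n)$ in which $\xi_i=\partial/\partial z_i$.

(1) If $\alpha$ is a one-form, the functions $\alpha(\xi_i)$ are constant. So
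$d\alpha$ vanishes in the chart, hence on $X$. Then $\alpha$ is the differential
of a holomorphic function on $X$, and $\alpha=0$.

(2) Let $V$ be a nonzero vector bundle with a connection of curvature $\Theta$.
Write $\nabla$ for the induced connections on $F=\operatorname{End}(V)$ and on its
exterior powers. Take a basis $s_1,\dots,s_m$ of $H^0(X,F)$. By Lemma~\ref{indep},
the section
\[
\sigma=s_1\wedge\dots\wedge s_m
\]
is not identically zero. We claim that it has no zeros at all.

Each $\nabla_{\xi_i}$ is an endomorphism of the vector space $H^0(X,F)$. If $c_i$
is its trace, the Leibniz rule gives $\nabla_{\xi_i}\sigma=c_i\sigma$. Therefore
$e^{-\sum c_iz_i}\sigma$ is parallel in the chart. By Lemma~\ref{extend}, it
extends to a section $\tau$ of $\bigwedge^mF$ without zeros. The sections $\sigma$
and $\tau$ are pointwise proportional in the chart, hence on $X$. By
Lemma~\ref{indep}, $\sigma$ is a constant multiple of $\tau$. This proves the
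claim.

So $s_1,\dots,s_m$ are a frame of a trivial subbundle $F_0\subset F$. Each
$\Theta(\xi_i,\xi_j)$ is a global section of $F$, hence of $F_0$. As the $\xi_j$
span $TX$ on a dense open set, the one-form $\Theta(\xi_i,\cdot)$ takes its values
in $F_0$. Its components in the frame $s_1,\dots,s_m$ are holomorphic one-forms on
$X$, and they vanish by (1). This holds for all $i$, so $\Theta=0$.
\end{proof}

We return to Theorem~\ref{main}. By Lemma~\ref{flat}(2), the connection on the
Atiyah bundle $E$ is flat. Since $X$ is simply connected, $E$ is trivial. Its
quotient $TX$ is then spanned at every point by global vector fields. But
$\dim H^0(X,TX)\leq n$ by Lemma~\ref{indep}, so a basis of $H^0(X,TX)$ is a frame
of $TX$. The dual frame consists of $n\geq1$ nonzero holomorphic one-forms, which
contradicts Lemma~\ref{flat}(1).
\end{proof}

\section{Models that are not of algebraic type}

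Once \eqref{alg} was arranged, the proof above used only the following data:
\begin{itemize}
\item a representation $\Ad\colon H\to\GL(\g)$ with algebraic image, containing
the adjoint representation $\h$ as a subrepresentation;
\item a pair $(P,\omega)$ satisfying conditions (1)--(3) of Definition~\ref{def}.
\end{itemize}
Every Cartan geometry yields such data after an extension of the structure group.

\begin{theorem}\label{general}
Theorem~\ref{main} holds for holomorphic Cartan geometries with an arbitrary model.
\end{theorem}

\begin{proof}
Let $(P,\omega)$ have model $(G,H)$. The automorphisms of the Lie algebra $\g$
that preserve $\h$ form an algebraic group $A\supset\Ad(H)$. Let $\mathfrak a$ be
its Lie algebra. The subspace $\Delta=\{(v,-\ad v):v\in\h\}$ of
$\g\oplus\mathfrak a$ is $A$-stable. So
\[
\g'=(\g\oplus\mathfrak a)/\Delta
\]
is an algebraic representation of $A$. It contains $\mathfrak a$, and the image of
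$A$ in $\GL(\g')$ is algebraic.

Let $P'$ be the quotient of $P\times A$ by the action
$(p,a)\cdot h=(ph,\Ad(h)^{-1}a)$ of $H$. It is a principal $A$-bundle on $X$. The
one-form
\[
\theta=(a^{-1}\omega,\ a^{-1}da)
\]
maps each tangent space of $P\times A$ isomorphically onto $\g\oplus\mathfrak a$.
It is $H$-invariant and satisfies $R_b^*\theta=b^{-1}\cdot\theta$ for $b\in A$. On
the vector field generated by $v\in\h$ it takes the value
$(a^{-1}v,-\ad(a^{-1}v))$, so it maps the tangent spaces of the $H$-orbits onto
$\Delta$. Hence $\theta$ descends to a $\g'$-valued one-form $\omega'$ on $P'$
satisfying (1) and (3). The fibers of $P'$ are the images of the sets
$\{p\}\times A$, on which $\theta=(0,a^{-1}da)$, so (2) holds as well. The proof
of Theorem~\ref{main} now applies to $(A,\g')$ and $(P',\omega')$.
\end{proof}

\end{document}
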